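\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\hypdim}{\dim_{\operatorname{hyp}}}
\newcommand{\dimh}{\dim_{\operatorname{H}}}

\title[Full hyperbolic dimension from an explicit conformal map]{A hyperbolic entire function with full hyperbolic dimension from an explicit conformal map}
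\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rempe-Gillen's theorem that an entire function of disjoint type and finite order can have hyperbolic dimension two and a Julia set of positive area. The tract of our example is parametrized by an explicit formula involving a series of simple poles, and one Cauchy transform turns this model into an entire function. The proof uses no quasiconformal maps, no implicit choice of parameters and no results from polynomial dynamics.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an entire function with Julia set $J(f)$. A compact set $X\subset J(f)$ is called \emph{hyperbolic} if $f(X)\subset X$ and $|(f^n)'|>1$ on $X$ for all large $n$. Following Shishikura \cite{Sh}, the supremum of the Hausdorff dimensions of these sets is called the \emph{hyperbolic dimension} and denoted $\hypdim(f)$. We are concerned with its size for the following maps.

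\begin{defn}\label{defn:disjoint}
A transcendental entire function $f$ is of \emph{disjoint type} if some compact connected set $K$ satisfies $f(K)\subset\interior K$, and $f\colon f^{-1}(\C\setminus K)\to\C\setminus K$ is a covering. The \emph{order} of $f$ is $\limsup_{z\to\infty}\log_+\log_+|f(z)|/\log|z|$.
\end{defn}

Exponential maps of disjoint type have hyperbolic dimension less than two \cite{UZ}. So do all disjoint-type functions of finite order whose tracts satisfy a certain regularity condition \cite{BCW}. Rempe-Gillen \cite[Theorem 1.4]{R} discovered that this fails in general. We give a new proof of both assertions of his theorem.

\begin{thm}[Full hyperbolic dimension and positive area]\label{thm:main}
There is a transcendental entire function $f$, of disjoint type and of order $1/2$, for which $\hypdim(f)=2$ and $J(f)$ has positive area.
\end{thm}

\subsection*{Earlier proofs}
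In \cite{R}, the tract is a strip with infinitely many side chambers, and its Riemann map is estimated by hyperbolic geometry and extremal length. The openings of the chambers are selected simultaneously by a topological argument. A general approximation theorem then gives an entire function, and a quasiconformal conjugacy carries the hyperbolic sets over to it. Positive area is deduced from results of Aspenberg and Bergweiler \cite{AB}, with the details omitted. Bishop \cite{B} later gave a different, quasiconformal, method for realizing prescribed tracts.

DeZotti and Rempe-Gillen \cite{DR} found a second proof of the statement about dimension. They show that the hyperbolic dimension of a Poincar\'e function is at least that of the underlying polynomial; see also \cite{MU}. They then invoke Shishikura's theorem \cite{Sh}, proved by parabolic implosion, that generic parameters on the boundary of the Mandelbrot set have hyperbolic dimension two. That argument does not address the area of the Julia set.

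\subsection*{Some remarks about the proof}
The reason why our function has dimension two is the one found in \cite[Section 7]{R}: chambers yield iterated function systems with $N^2$ branches of size roughly $1/N$. Systems of this general kind go back to \cite{BKZ}.

The new step is to create each chamber by a simple pole of the conformal map that parametrizes the tract. The location and size of the chambers can then be read off from a formula, and univalence follows from an identity for difference quotients. The formula also gives polynomial bounds on the derivative, with which approximation takes a few lines. We then estimate the entire function itself, so no conjugacy is required. The general approximation and conjugacy theorems of \cite{R} are neither used nor reproved here.

The remaining techniques are known. Cutting off a model and correcting it by a $\bar\partial$-equation is standard \cite{H}, and has been used in transcendental dynamics in \cite{EGP,GP}. Logarithmic coordinates come from \cite{EL}, and the control of singular values by expansion is in the spirit of \cite{Si}. The area estimate is a version of McMullen's argument \cite{M}; compare \cite{AB}. We prove what we need of all of these.

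\subsection*{Structure of the article}
Section \ref{sec:tools} states the three textbook facts that we quote. The conformal map is defined in Section \ref{sec:model}, and the entire function in Section \ref{sec:approx}. Sections \ref{sec:dim} and \ref{sec:area}, which are independent of each other, treat dimension and area.

\subsection*{Basic notation}
We write $\D$ for the unit disk, $\HH=\{\re z>0\}$, and $\log_+=\max(0,\log)$. Logarithms are principal branches unless stated otherwise. The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

\section{Three classical facts}\label{sec:tools}

\begin{prop}[Distortion, Cauchy transforms and limit sets]\label{prop:tools}\mbox{}
\begin{enumerate}[(a)]
\item For each compact $E\subset\HH$ there is $C>1$ such that every univalent $\psi\colon\HH\to\C$ satisfies
\[ C^{-1}|\psi'(c)|\,|a-b|\leq|\psi(a)-\psi(b)|\leq C|\psi'(c)|\,|a-b|\qquad(a,b,c\in E). \]
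The same constant works for $tE+s$ whenever $t>0$ and $\re s\geq0$.
\item If $\beta\colon\C\to\C$ is smooth, bounded and integrable, then
\[ v(z):=\frac1\pi\int_\C\frac{\beta(\zeta)}{z-\zeta}\,dA(\zeta) \]
is smooth and bounded, and $\bar\partial v=\beta$.
\item Let $\psi_1,\dots,\psi_m$ be contractions of a compact set $Q\subset\C$ into itself, with pairwise disjoint images. Suppose that $|\psi_j(a)-\psi_j(b)|\geq\lambda|a-b|$ on $Q$ for all $j$, where $\lambda>0$. Then the nonempty compact set $X\subset Q$ with $X=\bigcup_j\psi_j(X)$ satisfies $\dimh X\geq\log m/\log(1/\lambda)$.
\end{enumerate}
\end{prop}

Part (a) is Koebe's distortion theorem \cite[Section 1.3]{P}, and (c) is \cite[Proposition 9.7]{F}. In (b), splitting the integral at $|\zeta-z|=1$ gives $|v|\leq2\|\beta\|_\infty+\|\beta\|_1$. The other two claims in (b) are local, so a cut-off reduces them to the case of compact support \cite[Theorem 1.2.2]{H}.

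\section{An explicit tract}\label{sec:model}

For $k\geq2$ let $c_k:=k/(\log k)^2$, and set
\begin{equation}\label{eqn:def}
 r(w):=\sum_{k\geq2}\frac{ic_k}{w-ie^k},\qquad p(w):=w\,(1+r(w)),\qquad h(\xi):=2\xi-\frac{\xi}{\log\xi}.
\end{equation}
The series converges locally uniformly in $\HH$. Our conformal map is
\[ \phi:=\exp\circ\,\Phi,\qquad\text{where}\quad \Phi(w):=h(\xi(w))\quad\text{and}\quad \xi(w):=\log w+\log(1+r(w)). \]
We consider it, for a large constant $R>1$, on
\[ H:=\{w\in\C:\sigma(w)>R\},\qquad\text{where}\quad\sigma(w):=\re w-\log_+|w|. \]

\subsection*{Idea of the construction}
Near the $k$-th pole, $p(ie^k+u)$ is approximately a translate of the Joukowski map $u-c_ke^k/u$, which is univalent in $\HH$. On $\{\re u>k\}$, the image of this map resembles a half plane with a disk of diameter $e^k/(\log k)^2$ attached by a narrow neck. These disks are the chambers. The map $h$ is needed only for positive area. It opens the half plane to almost the whole plane, leaving an angular gap of about $1/\log k$, which is enough room for chambers of relative size $1/(\log k)^2$.

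\begin{prop}[Properties of the conformal map]\label{prop:model}
Write $\eps=\eps(w):=1/\log\log|w|$. If $R$ is sufficiently large, then $\Phi$ is holomorphic on $H$ and has the following properties.
\begin{enumerate}[(a)]
\item $\Phi(w)=(2-\eps)\log w+O(\eps^2)$ and $|\im\Phi(w)|<\pi$.
\item $\Phi$ and $\phi$ are univalent.
\item $|w|\leq|\phi(w)|\leq|w|^3$ and $|w|^{-2}\leq|\Phi'(w)|\leq1/4$.
\item The points $w_k:=ie^k+10k$ lie in $H$ for large $k$. As $k\to\infty$,
\[ \Phi(w_{k+1})-\Phi(w_k)\to2\qquad\text{and}\qquad|\Phi'(w_k)|\asymp\frac1{k(\log k)^2}. \]
\end{enumerate}
\end{prop}

\begin{proof}
All estimates are for $w\to\infty$ in $\{\sigma>1\}$, with absolute constants. Since $|w|>R$ on $H$, anything proved for large $w$ holds throughout $H$ once $R$ is large.

Call an integer $n$ a \emph{scale} of $w$ if $\bigl|n-\log|w|\bigr|\leq2/3$. In this case $\re w>n$, and $|w-ie^k|\geq e^{\max(k,n)}/7$ for $k\neq n$. Therefore
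\begin{equation}\label{eqn:far}
 \sum_{k\neq n}\frac{c_k}{|w-ie^k|}=O(n^2e^{-n})\qquad\text{and}\qquad|r(w)|\leq\frac{c_n}{n}+O(n^2e^{-n})=O(\eps^2).
\end{equation}

Suppose that $w$ and $\tilde w$ have a common scale $n$. Put $u:=w-ie^n$, $\tilde u:=\tilde w-ie^n$ and $a:=c_ne^n$. By \eqref{eqn:def} and \eqref{eqn:far},
\begin{equation}\label{eqn:quotient}
 \frac{p(w)-p(\tilde w)}{w-\tilde w}=1+\sum_{k\geq2}\frac{c_ke^k}{(w-ie^k)(\tilde w-ie^k)}=1+\frac{a}{u\tilde u}+O(n^2e^{-n}),
\end{equation}
where the left side means $p'(w)$ if $w=\tilde w$. We claim that $|1+a/(u\tilde u)|\geq e^{-n/2}$. By symmetry we may assume $|u|\leq|\tilde u|$. If $|u|^2\geq2a$, the quantity is at least $1/2$. Otherwise, since $\re(a/\tilde u)>0$,
\[ \Bigl|1+\frac a{u\tilde u}\Bigr|=\frac{|u+a/\tilde u|}{|u|}\geq\frac{\re u}{|u|}\geq\frac{n}{\sqrt{2a}}\geq e^{-n/2}. \]
So the quotient in \eqref{eqn:quotient} has modulus at least $e^{-n/2}/2\geq1/|w|$ for large $n$. If two points of $H$ have the same image under $p$, then their ratio is close to $1$ by \eqref{eqn:far}, so they have a common scale. Hence $p$ is injective on $H$, and so is $\xi$, because $e^{\xi}=p$. Moreover,
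\begin{equation}\label{eqn:pprime}
 1/|w|\leq|p'(w)|\leq2+c_ne^n/n^2=o(|w|).
\end{equation}

Next, on the half-strip $\Sigma:=\{s+it:s>s_0,\ |t|<2\}$ we have
\begin{equation}\label{eqn:hprime}
 h'(s+it)=2-\frac1{\log s}+O\Bigl(\frac1{(\log s)^2}\Bigr).
\end{equation}
Fix $s_0$ so large that $\re h'>1$ on $\Sigma$. Integrating along segments shows that $h$ is injective there. For large $w$, both $\log w$ and $\xi(w)=\log w+O(\eps^2)$ lie in $\Sigma$. Thus $\Phi$ is univalent, and $\Phi(w)=h(\log w)+O(\eps^2)$. Integrating \eqref{eqn:hprime} from $\log|w|$ to $\log w$ gives the formula in (a). It follows that
\[ |\im\Phi(w)|\leq\pi-\pi\eps/2+O(\eps^2)<\pi, \]
so $\phi$ is univalent too. This proves (a) and (b). Part (c) follows from (a), \eqref{eqn:pprime} and
\begin{equation}\label{eqn:Phiprime}
 \Phi'(w)=h'(\xi(w))\,\frac{p'(w)}{p(w)}=(2+o(1))\,\frac{p'(w)}{w}.
\end{equation}

Finally, $\sigma(w_k)=9k+o(1)$ and $\xi(w_k)=k+i\pi/2+o(1)$, so the first limit in (d) follows from \eqref{eqn:hprime}. Taking $n=k$ and $u=\tilde u=10k$ in \eqref{eqn:quotient} gives $|p'(w_k)|\asymp c_ke^k/k^2$. By \eqref{eqn:Phiprime}, this completes the proof.
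\end{proof}

From now on $R$ is fixed, and $T:=\phi(H)$. By (a) and (c), the set $T$ is disjoint from $\overline\D\cup(-\infty,0]$.

\section{Approximation of the model function}\label{sec:approx}

Our model function is $G\circ\phi^{-1}$, where $G(w):=e^w/w^9$.

\begin{lem}[Approximation with bounded error]\label{lem:approx}
There are an entire function $f_0$ and $M>0$ such that $|f_0\circ\phi-G|\leq M$ on $H$ and $|f_0|\leq M$ outside $T$.
\end{lem}

\begin{proof}
Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,R+1]$ and to $1$ on $[R+2,\infty)$. Define
\[ g(\phi(w)):=\chi(\sigma(w))\,G(w)\quad(w\in H),\qquad g:=0\quad\text{outside }T. \]
Since $|\phi(w)|\geq|w|$, the subset $\phi(\{\sigma\geq R+1\})$ of $T$ is closed in $\C$. Hence $g$ is smooth.

If $\bar\partial g(z)\neq0$, then $z=\phi(w)$ with $\sigma(w)\leq R+2$. For such $w$ we have $|G(w)|=e^{\sigma(w)}|w|^{-8}=O(|w|^{-8})$. Also $|\nabla\sigma|\leq2$, and $|\phi'(w)|\geq1/|w|$ by Proposition \ref{prop:model}(c). Consequently
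\[ |\bar\partial g(z)|=O\bigl(|G(w)|/|\phi'(w)|\bigr)=O(|w|^{-7})=O(|z|^{-7/3}). \]
As $g$ vanishes on $\D$, the function $\bar\partial g$ is bounded and integrable. Proposition \ref{prop:tools}(b) gives a bounded smooth $v$ with $\bar\partial v=\bar\partial g$. Then $f_0:=g-v$ is entire. The bounds follow because $G$ is bounded on the part of $H$ where $\chi\circ\sigma\neq1$.
\end{proof}

The function in Theorem \ref{thm:main} is $f:=f_0/L$, for a large constant $L$. We study it in logarithmic coordinates, on the set $\V:=\{\zeta\in\C:|f(e^\zeta)|>1\}$.

\begin{prop}[The logarithmic transform]\label{prop:F}
If $L$ is sufficiently large, then $|f|<1$ on $\overline\D\cup(-\infty,0]$; in particular $\V\subset\HH$. Furthermore, there is a $2\pi i$-periodic holomorphic map $F\colon\V\to\HH$ with $\exp\circ F=f\circ\exp$ and the following properties.
\begin{enumerate}[(a)]
\item $1/2\leq|(F\circ\Phi)'|\leq2$ on $\Phi^{-1}(\V)$, and $|F'|\geq2$ on $\V$.
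\item If $w\in H$ and $\re w-9\log|w|$ is sufficiently large, then $\Phi(w)\in\V$ and
\[ \re F(\Phi(w))=\re w-9\log|w|+O(1). \]
\end{enumerate}
\end{prop}

\begin{proof}
Take $L>2M$. Then $|f|<1$ outside $T$, which is the first claim. Each point of $\V$ is uniquely of the form $\Phi(w)+2\pi im$ with $w\in H$ and $m\in\Z$, and here $|G(w)|>L-M>M$. So $f_0(\phi(w))/G(w)$ has positive real part, and we can define
\[ F(\Phi(w)+2\pi im):=w-9\log w-\log L+\log\frac{f_0(\phi(w))}{G(w)}. \]
Part (b) is immediate from Lemma \ref{lem:approx}.

For $w\in\Phi^{-1}(\V)$ we have $|w|\geq\sigma(w)\geq\log|G(w)|>\log(L-M)$. Since $\sigma$ is $2$-Lipschitz, the disk of radius $1$ around $w$ lies in $H$ when $L$ is large. Cauchy's estimate for $f_0\circ\phi-G$ on this disk yields
\[ (F\circ\Phi)'(w)=\frac{(f_0\circ\phi)'(w)}{f_0(\phi(w))}=\frac{(1-9/w)\,G(w)+E_1}{G(w)+E_2},\qquad|E_1|,|E_2|\leq M. \]
This is uniformly close to $1$ when $L$ is large. Since $|\Phi'|\leq1/4$, part (a) follows.
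\end{proof}

We fix such an $L$. By a \emph{branch of $F^{-n}$} we mean a holomorphic map $\Lambda\colon\HH\to\HH$ with $F^n\circ\Lambda=\operatorname{id}$. Such a map is univalent and satisfies $|\Lambda'|\leq2^{-n}$. By the identity theorem, different branches of $F^{-n}$ have disjoint images.

\begin{cor}[Inverse branches, disjoint type and order]\label{cor:branches}
Every $\zeta\in\HH$ at which $F^n$ is defined lies in the image of a branch of $F^{-n}$. The function $f$ is transcendental, of order $1/2$ and of disjoint type.
\end{cor}

\begin{proof}
For the first claim it suffices to treat $n=1$. Continue the local inverse that sends $F(\zeta)$ to $\zeta$ along a segment $[F(\zeta),\omega)$, where $\omega\in\HH$. Its derivative is bounded by $1/2$, so it has a finite limit $\zeta'$ at $\omega$. Then $f(e^{\zeta'})=e^\omega$, so $\zeta'\in\V$, and the continuation extends past $\omega$. Thus the local inverse continues along every segment in $\HH$ starting at $F(\zeta)$, and defines the required branch $\Lambda$.

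By Lemma \ref{lem:approx}, $\log_+|f(\phi(w))|\leq|w|+O(1)$ on $H$, and $\log|f(\phi(w))|\sim w$ for real $w\to+\infty$. Moreover $|w|=|\phi(w)|^{1/2+o(1)}$, and $f$ is bounded outside $T$. So $f$ has order $1/2$, and in particular is transcendental.

Let $D\subset\C\setminus\overline\D$ be a disk and let $e^\zeta\in f^{-1}(D)$. With $\Lambda$ as above and a suitable logarithm on $D$, the map $\exp\circ\Lambda\circ\log$ is an inverse branch of $f$ on $D$ whose image contains $e^\zeta$. Hence $D$ is evenly covered. As $f(\overline\D)\subset\D$, Definition \ref{defn:disjoint} holds with $K=\overline\D$.
\end{proof}

\section{Full hyperbolic dimension}\label{sec:dim}

\begin{thm}\label{thm:dim}
The function $f$ satisfies $\hypdim(f)=2$.
\end{thm}

\begin{proof}
Let $\zeta_k:=\Phi(w_k)$. We have $\re w_k-9\log|w_k|=k+o(1)$. By Propositions \ref{prop:model}(d) and \ref{prop:F}, for large $k$ we thus have $\zeta_k\in\V$,
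\[ \re F(\zeta_k)=k+O(1)\qquad\text{and}\qquad|F'(\zeta_k)|\asymp k(\log k)^2. \]
Choose $m_k\in\Z$ with $\omega_k:=F(\zeta_k)-2\pi im_k=k+O(1)$, and let $\Lambda_k$ be the branch of $F^{-1}$ whose image contains $\zeta_k$. For a large integer $N$, consider the rectangle
\[ Q:=\{N\leq\re\omega\leq7N,\ |\im\omega|\leq7N\} \]
and the $N^2$ univalent maps
\[ \psi_{k,j}(\omega):=\Lambda_k(\omega+2\pi im_k)+2\pi ij\qquad(2N\leq k<3N,\quad0\leq j<N) \]
on $\HH$. Since $\omega_k\in Q$ and $\psi_{k,j}'(\omega_k)=1/F'(\zeta_k)$, Proposition \ref{prop:tools}(a) gives
\begin{equation}\label{eqn:bilip}
 |\psi_{k,j}(a)-\psi_{k,j}(b)|\asymp\frac{|a-b|}{N(\log N)^2}\qquad(a,b\in Q,\ a\neq b),
\end{equation}
with constants independent of $N$, $k$ and $j$. In particular, the set $\psi_{k,j}(Q)$ has diameter $O(1/(\log N)^2)$. It contains the point $\zeta_k+2\pi ij$.

Recall that $\zeta_{k+1}-\zeta_k\to2$ and $|\im\zeta_k|<\pi$. So these $N^2$ points are at distance at least $1$ from each other. Their real parts lie between $4N-o(N)$ and $6N+o(N)$, and their imaginary parts between $-\pi$ and $2\pi N$. Hence, for large $N$, the sets $\psi_{k,j}(Q)$ are pairwise disjoint and contained in $Q$. By \eqref{eqn:bilip} and Proposition \ref{prop:tools}(c), the limit set $X_N$ of this system satisfies
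\[ \dimh X_N\geq\frac{2\log N}{\log N+2\log\log N+O(1)}\longrightarrow2\qquad(N\to\infty). \]

The compact set $\exp(X_N)$ has the same dimension as $X_N$. It is forward invariant because $f\circ\exp\circ\,\psi_{k,j}=\exp$. For $\zeta\in X_N$ and $z=e^\zeta$,
\[ |(f^n)'(z)|=|(F^n)'(\zeta)|\,\frac{|f^n(z)|}{|z|}\geq2^ne^{-6N}\longrightarrow\infty\qquad(n\to\infty). \]
As the orbit of $z$ is bounded, this also shows that $z\in J(f)$. So $\exp(X_N)$ is a hyperbolic set.
\end{proof}

\section{Positive area}\label{sec:area}

We shall find many orbits of $F$ that avoid the $2\pi i$-periodic set
\[ B:=\HH\setminus\{\zeta\in\V:\re F(\zeta)\geq(\re\zeta)^2\}. \]

\begin{lem}[The exceptional set is thin]\label{lem:thin}
If $x_*$ is sufficiently large, then $B$ does not meet
\[ S:=\{x+iy:\ x>x_*,\ |y|<\pi-2/\log x\}. \]
\end{lem}

\begin{proof}
Let $P:=\{w:|w|\geq\rho,\ \re w\geq|w|^{1/2}\}$. For large $\rho$ we have $P\subset H$. By Propositions \ref{prop:F}(b) and \ref{prop:model}(c), we can fix $\rho$ such that also $\Phi(P)\subset\V$ and
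\[ \re F(\Phi(w))\geq|w|^{1/2}/2\geq(3\log|w|)^2\geq(\re\Phi(w))^2\qquad(w\in P). \]
So it suffices to show that $S\subset\Phi(P)$.

As $w\to\infty$ in $\partial P$, we have $|\arg w|=\pi/2-O(|w|^{-1/2})$. By Proposition \ref{prop:model}(a),
\[ |\im\Phi(w)|=\pi-\frac{\pi\eps}{2}+O(\eps^2)=\pi-\frac{\pi/2+o(1)}{\log\re\Phi(w)}. \]
Since $\pi/2<2$, the set $S$ misses $\Phi(\partial P)$ when $x_*$ is large. The map $\Phi$ is open, and $\Phi(P)$ is closed because $\Phi(w)\to\infty$ as $w\to\infty$. Hence $S\cap\Phi(P)$ is both open and closed in the connected set $S$. It contains $\Phi(w)$ for large real $w$, so it equals $S$.
\end{proof}

\begin{thm}\label{thm:area}
The Julia set of $f$ has positive area.
\end{thm}

\begin{proof}
By a \emph{square} we mean a translate of $[0,2\pi)+i[0,2\pi)$. Let $x_0>\max(x_*,e)$, put $x_n:=x_0^{2^n}$, and let $Q_0$ be a square in $\{\re\zeta\geq x_0\}$. For $n\geq0$, let $B_n$ consist of the points of $Q_0$ whose $F$-orbit first enters $B$ at time $n$. By the definition of $B$, we have $\re F^n\geq x_n$ on $B_n$.

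Tile the half plane $\{\re\zeta\geq x_n\}$ by squares $Q$. Lemma \ref{lem:thin} and periodicity give $\area(Q\cap B)\leq8\pi/\log x_n$. By Proposition \ref{prop:tools}(a), every branch $\Lambda$ of $F^{-n}$ therefore satisfies
\[ \area\Lambda(Q\cap B)\leq\frac{C_1}{\log x_n}\,\area\Lambda(Q), \]
with an absolute constant $C_1$. As $Q$ and $\Lambda$ vary, the sets $\Lambda(Q\cap B)$ cover $B_n$, by Corollary \ref{cor:branches}. The sets $\Lambda(Q)$ are pairwise disjoint, and have diameter less than $9$ because $|\Lambda'|\leq1$. So those that meet $Q_0$ have total area at most $C_2:=(2\pi+18)^2$. Summing, we obtain
\[ \sum_{n\geq0}\area B_n\leq\sum_{n\geq0}\frac{C_1C_2}{2^n\log x_0}=\frac{2C_1C_2}{\log x_0}. \]
Thus $Y:=Q_0\setminus\bigcup_nB_n$ has positive area if $x_0$ is large. On $Y$ all iterates of $F$ are defined, and $\re F^n\geq x_n\to\infty$.

It remains to see that $e^\zeta\in J(f)$ for $\zeta\in Y$. Choose $\omega_n\in\HH$ within distance $\pi$ of $F^n(\zeta)$ such that $e^{\omega_n}$ is a negative real number. Let $\Lambda_n$ be the branch of $F^{-n}$ whose image contains $\zeta$. Then $z_n:=\exp\Lambda_n(\omega_n)\to e^\zeta$, since $|\Lambda_n'|\leq2^{-n}$. But $|f^{n+1}(z_n)|=|f(e^{\omega_n})|<1$, whereas $f^{n+1}(e^\zeta)\to\infty$. So the iterates of $f$ are not normal at $e^\zeta$.
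\end{proof}

Corollary \ref{cor:branches} and Theorems \ref{thm:dim} and \ref{thm:area} together prove Theorem \ref{thm:main}.

\end{document}
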